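\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\underline{#1}}

\begin{document}
\title[The BMV-conjecture in many variables]{The BMV-conjecture in many variables\\ for quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition function of a finite-range quantum lattice system, as a function of all its one-site fields at once, is the Laplace transform of a positive measure up to a Gaussian factor whose variance does not depend on the volume. This holds for spins and fermions, in every dimension and at every positive temperature. The factor cannot be omitted.
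\end{abstract}
\maketitle

\section{Introduction and Results}

The purpose of this article is to pass from one coupling constant, as in the Bessis-Moussa-Villani (BMV) conjecture, to all local coupling constants of a quantum lattice system.

\begin{definition}
Let $A,B_1,\dots,B_n$ be hermitian $d\times d$ matrices. For $z\in\C^n$ we write $z\cdot B=\sum_jz_jB_j$, $z\cdot z=\sum_jz_j^2$ and
\[
\phi^{A,B}(z):=\tr\exp(A-z\cdot B).
\]
For $\sigma>0$ we denote by $\mu^{A,B}_\sigma$ the unique signed measure on $\R^n$ with
\begin{equation}\label{defmu}
\exp\Bigl(\frac{\sigma^2}{2}\,z\cdot z\Bigr)\,\phi^{A,B}(z)=\int_{\R^n}\exp(-z\cdot y)\,\mu_\sigma^{A,B}(dy),\qquad z\in\C^n .
\end{equation}
It is constructed in Section~\ref{secrep}.
\end{definition}

Bessis, Moussa and Villani \cite{BMV} conjectured that for $n=1$ the function $\phi^{A,B}$ itself is the Laplace transform of a positive measure. In other words, a quantum partition function depends on one coupling constant as a classical one does, and its derivatives obey the classical inequalities. Drmota, Schachermayer and Teichmann \cite{DST} expanded the measure in loops with signed weights and settled non-trivial cases with $d=3$. Stahl \cite{Sta} proved the conjecture, see also \cite{Ere}. Hein\"avaara \cite{Hei} derived it from a joint spectral measure for two matrices, and it has recently been extended to finite von Neumann algebras \cite{PRT} and to classes of unbounded operators \cite{PS}.

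These results concern a single perturbation $B$. The response of a system at one place to fields applied at other places is described by the mixed derivatives of $\phi^{A,B}$, the Duhamel correlation functions. Here $n$ is of the order of the volume, and the following is known.

\begin{enumerate}
\item If all $B_j$ are diagonal and the off-diagonal entries of $A$ are non-negative, the Feynman-Kac formula represents $\phi^{A,B}$ by a positive measure.
\item In general there is no such measure, already for two variables \cite{SW}. Samson \cite{Sam} related this failure, for spin systems, to the sign problem. It occurs even for commuting $B_j$, see Appendix~2.
\item Without the trace, complete monotonicity in several variables forces the matrices to commute \cite{DK}.
\end{enumerate}

We therefore ask how large $\sigma$ has to be. The Gaussian factor adds $\sigma^2$ to the $n$ derivatives $\partial_j^2\log\phi^{A,B}(0)$ and changes no other derivative of the logarithm at $0$. So if $\mu_\sigma^{A,B}\ge0$, the static response functions of all orders are the cumulants of one classical random field, apart from a white noise. For arbitrary matrices Stahl's theorem gives the answer.

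\begin{proposition}\label{general}
If $\sigma^2\ge\frac{4}{\pi^2}\|\sum_jB_j^2\|$, then $\mu_\sigma^{A,B}\ge0$. The constant $4/\pi^2$ cannot be lowered.
\end{proposition}

\begin{proof}
Let $g$ be a standard Gaussian vector and $G=g\cdot B/\sigma$. By Proposition~\ref{rep} below, the density of $\mu_\sigma^{A,B}$ at $y$ is a positive multiple of the real number $\E\tr\exp(A'+iG)$, where $A'=A+y\cdot B/\sigma^2$. For fixed $G$, Stahl's theorem gives $\tr\exp(A'+zG)=\int e^{zu}\mu_G(du)$ with $\mu_G\ge0$. The mass of $\mu_G$ is $\tr e^{A'}$, and its second moment is
\[
\int_0^1\tr(e^{sA'}Ge^{(1-s)A'}G)\,ds\le\tr(e^{A'}G^2).
\]
Since $\cos u\ge\pi/4-u^2/\pi$ on $\R$, we get
\[
\E\tr\exp(A'+iG)\ge\frac1\pi\tr\Bigl(e^{A'}\Bigl(\frac{\pi^2}4-\frac1{\sigma^2}\sum_jB_j^2\Bigr)\Bigr)\ge0 .
\]
Now let $A=0$, let the $B_j$ be anticommuting hermitian unitaries and let $\sigma^2=cn$. The density at $0$ has the sign of $\E\cos(|g|/\sigma)$. As $n\to\infty$ this tends to $\cos(c^{-1/2})$, which is negative for $c$ slightly below $4/\pi^2$.
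\end{proof}

For an extended system this requires, in every coordinate, a variance proportional to the volume, so nothing is left in the thermodynamic limit. We shall show that locality reduces the variance to a constant.

\begin{definition}
Let $\Lambda\subset\Z^\nu$ be finite, with the maximum distance. A \textbf{lattice system} is a family of unital $*$-algebras $\fA_X\subset M_d(\C)$, $X\subset\Lambda$, such that $\fA_X\subset\fA_Y$ for $X\subset Y$, and $\fA_X$ commutes with $\fA_Y$ for $X\cap Y=\emptyset$. An \textbf{interaction} is a sum $A=\sum_{X\neq\emptyset}A_X$ with given hermitian terms $A_X\in\fA_X$. For $R,J\ge1$ it is of \textbf{type} $(R,J)$ if $A_X=0$ whenever $\diam X>R$, and
\[
\sum_{X\ni x,\ |X|\ge2}|X|\,\|A_X\|\le J\qquad\text{for all }x\in\Lambda .
\]
The one-site terms are arbitrary.
\end{definition}

Spin systems are examples, and so are lattice fermions, with $\fA_X$ the even part of the algebra of $X$. One has $A=-\beta H$, so that $J$ is proportional to the inverse temperature $\beta$. In the following three theorems $A$ is any interaction of type $(R,J)$ and
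\[
\rho:=C_\nu\,(RJ)^{32\nu},
\]
where $C_\nu$ depends only on $\nu$. In particular $\rho$ does not depend on $\Lambda$, $d$ or $n$.

\begin{theorem}\label{TH1}
Let $B_j\in\fA_{\{x_j\}}$, $j=1,\dots,n$, be hermitian, with $\sum_{j:\,x_j=x}\|B_j\|^2\le1$ for every site $x$. If $\sigma^2\ge\rho$, then
\[
\exp\Bigl(\frac{\sigma^2}2\sum_{j}z_j^2\Bigr)\,\tr\exp\Bigl(A-\sum_jz_jB_j\Bigr),\qquad z\in\C^n,
\]
is the Laplace transform of a measure on $\R^n$ with a strictly positive density.
\end{theorem}

The next theorem allows overlapping observables, such as bond energies and currents. Its first two assertions involve no additional factor.

\begin{theorem}\label{TH2}
Let $B_j\in\fA_{X_j}$ be hermitian, with $X_j\ne\emptyset$, $\diam X_j\le R$ and $\sum_{j:\,X_j\ni x}\|B_j\|\le1$ for every site $x$. Write $\phi=\phi^{A,B}$.
\begin{enumerate}
\item There are complex random variables $\xi_j$ with $|\xi_j|=\rho$ such that $\phi(z)=\phi(0)\,\E\exp(-z\cdot\xi)$ for all $z\in\C^n$. Consequently every polynomial $P$ in $n$ variables satisfies
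\begin{equation}\label{vN}
|P(\partial_1,\dots,\partial_n)\phi(0)|\le\phi(0)\max_{|\zeta_1|=\dots=|\zeta_n|=\rho}|P(\zeta)| .
\end{equation}
\item There are random signs $s_j=\pm1$ such that, for all $I\subset\{1,\dots,n\}$,
\[
\frac1{\phi(0)}\Bigl(\prod_{j\in I}(-\partial_j)\Bigr)\phi(0)=\rho^{|I|}\,\E\prod_{j\in I}s_j .
\]
\item In the region $|\operatorname{Re}z_j|<\pi/(2\rho)$ the function $\phi(z)/\prod_j\cos(\rho z_j)$ is the Laplace transform of a positive measure on $\R^n$.
\end{enumerate}
\end{theorem}

For heavy or weakly coupled oscillators attached to the system, the BMV-conjecture holds literally in all variables.

\begin{theorem}\label{TH3}
Let $B_j$ be as in Theorem~\ref{TH1}, let $\kappa,M>0$, $g\in\R$, and consider on $L^2(\R^n;\C^d)$ the operator
\[
\mathbf A=A+\sum_j\Bigl(\frac1{2M}\frac{\partial^2}{\partial q_j^2}-\frac\kappa2q_j^2+g\,q_jB_j\Bigr).
\]
If $M\ge\rho g^2$, then $z\mapsto\tr\exp(\mathbf A-z\cdot q)$, $z\in\R^n$, is the Laplace transform of a measure on $\R^n$ with a strictly positive density.
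\end{theorem}

\begin{remark}
No assumption is made on signs, symmetry or decay of correlations. The theorems apply to frustrated magnets and to the Hubbard model at any filling, in ordered phases and at critical points. They also pass to infinite volume. Indeed $|\phi(z)/\phi(0)|\le\exp\sum_j|z_j|$, so along a subsequence of volumes these ratios converge for all finitely supported $z$. The normalized measures of Theorem~\ref{TH1} then converge to the law of a random field on $\Z^\nu$.
\end{remark}

\begin{remark}
Some power of $J$ is necessary: in Theorem~\ref{TH1} one cannot replace $\rho$ by $o(\sqrt J)$, see Appendix~2. We have not tried to optimize the exponent $32\nu$. We do not assert that the measures are Gibbs measures, or that they can be sampled efficiently.
\end{remark}

\begin{remark}
Positive representations of complex weights on a complexified space exist in great generality. Salcedo \cite{Sal} points out that in the known constructions their width grows exponentially with the number of variables, and he expects bounded width for local actions. Theorem~\ref{TH2}(1) is a statement of this kind. Theorem~\ref{TH3} says that the effective classical potential \cite{FK} of the oscillators, which is $-1/\beta$ times the logarithm of the density, is real and finite. It applies for instance to the Hubbard-Holstein model.
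\end{remark}

In Section~\ref{secrep} we write the density of $\mu_\sigma^{A,B}$ as a sum over signed loops, in the spirit of \cite{DST}. It is a partition function with a perturbation that is small per site but not local in imaginary time. In Section~\ref{secloc} we show that a local term of this kind can be replaced by a hermitian matrix, with a small error of the same kind. In Section~\ref{seccl} we do this everywhere at once and absorb the matrices into $A$. The size $\delta$ of the perturbation drops to $\delta^{3/2}$, while the range grows only by a factor of order $\log(1/\delta)$. In the limit the density becomes the trace of the exponential of a hermitian matrix. The three theorems are deduced in Section~\ref{secpf}; Stahl's theorem is not needed for them.

Several tools are classical. Treating time-ordered operators as commuting variables is Feynman's idea \cite{Fey}. Exchanging imaginary for real time in order to use the Lieb-Robinson bound \cite{LR} is the idea of Hastings' quantum belief propagation \cite{Has}, and the harmonic measure of a strip is used for trace inequalities in \cite{SBT}. The iteration follows the pattern of Kolmogorov, Arnold and Moser, with norms similar to those in \cite{ADHH}.

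\section{Representation of $\mu_\sigma^{A,B}$}\label{secrep}

A \textbf{marked loop} consists of times $0<s_1<\dots<s_k<1$ on the circle $\R/\Z$ and of matrices $O_1,\dots,O_k$, the marks. To it we attach the product
\begin{equation}\label{word}
e^{s_1A}O_1e^{(s_2-s_1)A}O_2\cdots O_ke^{(1-s_k)A}.
\end{equation}
We need superpositions of marked loops. Let $\Delta_k=\{0<s_1<\dots<s_k<1\}$ carry Lebesgue measure, and let $\cP_k=L^1(\Delta_k;M_d(\C)^{\otimes k})$, $\cP_0=\C$. Tensor products carry the projective norm built from the operator norm, and $\|\cdot\|_1$ is the resulting $L^1$-norm. Let $\cP$ be the space of sequences $F=(F_k)_{k\ge0}$, $F_k\in\cP_k$, with
\[
\|F\|:=\sum_{k\geq0}10^k\|F_k\|_1<\infty .
\]
Two elements are multiplied by putting their marks on the same circle:
\[
(FG)_k(s_1,\dots,s_k)=\sum_{I\subset\{1,\dots,k\}}F_{|I|}(s_I)\otimes G_{k-|I|}(s_{I^c}),
\]
where the tensor factors of $F$ occupy the positions $I$ and those of $G$ the positions $I^c$. Up to a null set, $\Delta_k\times\Delta_l$ is the disjoint union of one copy of $\Delta_{k+l}$ for each way of interlacing the times. Hence $\|FG\|\le\|F\|\,\|G\|$, and $\cP$ is a \emph{commutative} unital Banach algebra.

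We extend (\ref{word}) linearly to tensors, integrate over $\Delta_k$ and sum over $k$. This defines a matrix $U_A(F)$ of norm at most $e^{\|A\|}\|F\|$, and we put
\[
\langle F\rangle_A:=\tr U_A(F).
\]
For a matrix $K$ let $\av K\in\cP_1$ be the constant function $K$, so that $\|\av K\|=10\|K\|$. It plays the role of the time average of $K$ along the loop. We shall use the following properties.

\begin{enumerate}
\item The $k$-th component of $\exp\av K$ is the constant $K^{\otimes k}$. The Dyson expansion of each exponential in (\ref{word}) therefore gives
\begin{equation}\label{dyson}
\langle F\exp\av K\rangle_A=\langle F\rangle_{A+K}.
\end{equation}
\item Rotating the circle by $\theta$ defines an isometric automorphism $\tau_\theta$ of $\cP$, strongly continuous in $\theta$. By cyclicity of the trace, $\langle\tau_\theta F\rangle_A=\langle F\rangle_A$.
\item Replacing each mark $O$ at time $s$ by $O^*$ at time $1-s$ defines an antilinear, multiplicative, isometric involution $F\mapsto F^\dagger$. We have $(\tau_\theta F)^\dagger=\tau_{-\theta}(F^\dagger)$, and $\langle F^\dagger\rangle_A=\overline{\langle F\rangle_A}$ for hermitian $A$.
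\end{enumerate}

We call $F$ \textbf{symmetric} if $F^\dagger=F$ and $\tau_\theta F=F$ for all $\theta$. The symmetric elements form a closed real subalgebra, which contains $\av K$ for hermitian $K$.

\begin{proposition}\label{rep}
The measure $\mu_\sigma^{A,B}$ exists and has the real, continuous density
\begin{equation}\label{density}
\psi(y)=\frac{e^{-|y|^2/(2\sigma^2)}}{(2\pi\sigma^2)^{n/2}}\Bigl\langle\exp\Bigl(-\frac1{2\sigma^2}\sum_j\av{B_j}^{\,2}\Bigr)\Bigr\rangle_{A'},\qquad A'=A+\frac{y\cdot B}{\sigma^2}.
\end{equation}
The bracket equals $\E\tr\exp(A'+ig\cdot B/\sigma)$, with $g$ a standard Gaussian vector.
\end{proposition}

\begin{proof}
By (\ref{dyson}) we have $\phi^{A,B}(z)=\langle\exp(-z\cdot\av B)\rangle_A$ and
\[
\psi(y)=(2\pi\sigma^2)^{-n/2}\Bigl\langle\exp\Bigl(-\frac1{2\sigma^2}\sum_j(y_j-\av{B_j})^2\Bigr)\Bigr\rangle_A .
\]
Now (\ref{defmu}) and the last assertion are Gaussian integrals. They converge in norm and hold in every commutative Banach algebra, as one sees from the power series. Uniqueness is that of the Fourier transform.
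\end{proof}

From now on a lattice system is fixed. Let $\cP(X)$ be the closed subalgebra of $\cP$ in which all marks lie in $\fA_X$. It is invariant under $\tau_\theta$ and $\dagger$. There is a conditional expectation of norm one onto $\fA_X$, so projective norms may be computed within $\fA_X$.

A \textbf{potential} is a family $W=(W_X)_{\emptyset\ne X\subset\Lambda}$ of symmetric elements $W_X\in\cP(X)$. We write $e^W$ for $\exp\sum_XW_X$. For $\ell\ge1$ and $\lambda>0$ put
\[
w_\ell(X)=\frac{|X|}{\ell^\nu}+\frac{\diam X}{\ell},\qquad
\|W\|_{\ell,\lambda}=\max_{x\in\Lambda}\sum_{X\ni x}e^{\lambda w_\ell(X)}\|W_X\| .
\]
Note that $w_\ell(X\cup Y)\le w_\ell(X)+w_\ell(Y)$ if $X$ meets $Y$. For an interaction $K$ we write $|K|=\max_x\sum_{X\ni x}|X|\,\|K_X\|$. The next two sections prove the following theorem.

\begin{theorem}\label{NF}
Let $A$ be an interaction of type $(R,J)$ and let $W$ be a potential with
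\[
\|W\|_{R,1}\le\delta\le\delta_*:=c_\nu(RJ)^{-32\nu},
\]
where $c_\nu\in\,]0,1]$ depends only on $\nu$. Then there is an interaction $K$ with $|K|\le2\sqrt\delta$ and
\[
\langle e^W\rangle_A=\tr\exp(A+K).
\]
In particular $\langle e^W\rangle_A>0$.
\end{theorem}

\section{Local Reduction of Loops}\label{secloc}

We call $N\in\cP(X)$ \textbf{null on} $X$ (for $A$) if
\[
\langle NG\rangle_A=0\qquad\text{for all }G\in\cP(\Lambda\setminus X).
\]
Our aim is to write a symmetric element of $\cP(X)$ as a time average $\av K$ plus a small error, modulo an element that is null on a neighborhood of $X$.

\subsection{A kernel on the strip}

For $0<a<b\le1$ and $\theta=\pi a/b$ put
\[
\Psi(\zeta)=\frac\pi{2b}\Bigl(\cot\frac{\pi(\zeta-a)}{2b}-\cot\frac{\pi(\zeta+a)}{2b}\Bigr)
=\frac\pi b\,\frac{\sin\theta}{\cos\theta-\cos(\pi\zeta/b)} .
\]
The second expression shows that $\omega_0(dt)=-\frac1{2\pi}\Psi(it)\,dt$ and $\omega_1(dt)=\frac1{2\pi}\Psi(b+it)\,dt$ are positive measures.

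\begin{lemma}\label{strip}
Every bounded Lipschitz function $u$ on $[0,b]\times\R$ satisfies
\[
u(a,0)=\int u(0,t)\,\omega_0(dt)+\int u(b,t)\,\omega_1(dt)-\frac1{2\pi}\int_0^b\!\!\int_\R\Psi(s+it)\,(\partial_s+i\partial_t)u\,dt\,ds .
\]
Moreover, with an absolute constant $C_0$,
\begin{equation}\label{kernel}
\int e^{|t|}(\omega_0+\omega_1)(dt)\le\frac52,\qquad\frac1{2\pi}\int_0^b\!\!\int_\R e^{|t|}|\Psi(s+it)|\,dt\,ds\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
In the closed strip $0\le\operatorname{Re}\zeta\le b$ the function $\Psi$ has a single pole, at $a$, with residue $1$, and it decays like $e^{-\pi|t|/b}$. So the identity is the Cauchy-Pompeiu formula. By the same decay it also applies to $\cos(\zeta-b/2)$. Taking real parts gives
\[
\int\cosh t\;(\omega_0+\omega_1)(dt)=\frac{\cos(a-b/2)}{\cos(b/2)}\le\frac54,
\]
which implies the first bound. By scaling, it suffices to prove the second for $b=1$. On $|t|\le1$ the two cotangents are integrable uniformly in $a$, being bounded translates of one locally integrable function. On $|t|\ge1$ we have $|\Psi|\le\pi/(\sinh(\pi|t|)-1)$.
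\end{proof}

\subsection{Merging the marks}

Let $A$ be of type $(\ell,J)$, let $\emptyset\ne X\subset\Lambda$ and let $m\ge1$ be an integer. Put
\begin{gather*}
Y=\{x\in\Lambda:\dist(x,X)\le m\ell\},\qquad\widehat X=\{x\in\Lambda:\dist(x,X)\le(m+1)\ell\},\\
A^Y=\sum_{Z\subset Y}A_Z,\qquad\alpha_t(O)=e^{itA^Y}Oe^{-itA^Y},\qquad D(O)=[A-A^Y,O].
\end{gather*}
Then $\alpha_t$ preserves $\fA_Y$, and the derivation $D$ maps $\fA_Y$ into $\fA_{\widehat X}$. The Lieb-Robinson bound, in the form proved in Appendix~1, says that
\begin{equation}\label{LRb}
\|D\alpha_t(O)\|\le\eta\,e^{|t|}\|O\|\quad\text{for }O\in\fA_X,\ t\in\R,\qquad\eta:=2J|Y|^2e^{-m/(6J)} .
\end{equation}

\begin{lemma}\label{reduce}
For every symmetric $F\in\cP(X)$ there are a hermitian $K\in\fA_{\widehat X}$ and a symmetric $E\in\cP(\widehat X)$ such that $F-\av K-E$ is null on $\widehat X$ and
\[
\|K\|\le2\|F\|,\qquad\|E\|\le40\,C_0\,\eta\,\|F\| .
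\]
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary norm.} For $O\in\fA_Y$ put
\[
\|O\|_*=\|O\|+\eta^{-1}\sup_te^{-|t|}\|D\alpha_t(O)\| .
\]
This norm is submultiplicative by the Leibniz rule, and $\|\alpha_t(O)\|_*\le e^{|t|}\|O\|_*$. By (\ref{LRb}) we have $\|O\|_*\le2\|O\|$ for $O\in\fA_X$.

\emph{Step 2: pinned loops.} A pinned element of order $k\ge0$ is a function $V\in L^1(\Delta_k;M_d(\C)^{\otimes(k+1)})$, whose first tensor factor is regarded as an additional mark at time $0$. For $G\in\cP$ we define $\{V,G\}$ by linear extension of
\[
\{P\otimes F_k,G\}=\tr\bigl(P\,U_A(F_kG)\bigr).
\]
Rotate all $k+1$ marks of $V$ by $\theta$ and integrate over $\theta$. The map $(\theta,s)\mapsto(\theta,\theta+s_1,\dots,\theta+s_k)$ preserves Lebesgue measure on the torus. So the result is a rotation invariant element $SV\in\cP_{k+1}$ with $\|SV\|_1\le\|V\|_1$. By cyclicity of the trace,
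\begin{equation}\label{unpin}
\int_0^1\{V,\tau_\theta G\}\,d\theta=\langle(SV)G\rangle_A .
\end{equation}
For $k=0$ we have $SP=\av P$.

For $k\ge1$ let $\cV_k$ be the space of pinned elements with values in $\fA_Y\otimes\fA_Y\otimes\fA_X^{\otimes(k-1)}$. We give it the $L^1$-projective norm in which the second factor, that is the mark at $s_1$, carries $\|\cdot\|_*$ and all others carry $\|\cdot\|$. Let $\cV_0=(\fA_Y,\|\cdot\|)$.

\emph{Step 3: removing the first mark.} Let $k\ge1$. We construct linear maps $\mathcal M$ from $\cV_k$ to $\cV_{k-1}$, and $\mathcal N$ from $\cV_k$ to the pinned elements of order $k$ with marks in $\fA_{\widehat X}$, such that
\begin{equation}\label{MN}
\{V,G\}=\{\mathcal MV,G\}+\{\mathcal NV,G\},\qquad\|\mathcal M\|\le5,\qquad\|\mathcal NV\|_1\le C_0\eta\|V\|_{\cV_k}
\end{equation}
for all $G\in\cP(\Lambda\setminus\widehat X)$.

Consider marks $P,O_1,\dots,O_k$ at times $0,s_1,\dots,s_k$. Put $a=s_1$ and $b=s_2$, with $b=1$ if $k=1$. Fix also a second marked loop, with marks in $\fA_{\Lambda\setminus\widehat X}$ at times different from the $s_i$. Let $U(s,s')$ be the part of its product (\ref{word}) between the times $s$ and $s'$, and put
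\[
u(s,t)=U(0,s)\,\alpha_t(O_1)\,U(s,b),\qquad0\le s\le b .
\]
The matrix $\alpha_t(O_1)\in\fA_Y$ commutes with the marks of the second loop, so $u$ does not jump when $s$ passes one of them. Hence $u$ is bounded and Lipschitz, and between these marks
\[
(\partial_s+i\partial_t)u=U(0,s)\,D\alpha_t(O_1)\,U(s,b).
\]
Lemma~\ref{strip} gives
\begin{equation}\label{move}
U(0,a)\,O_1\,U(a,b)=O^0\,U(0,b)+U(0,b)\,O^1+\int_0^bU(0,s)\,O'(s)\,U(s,b)\,ds,
\end{equation}
where
\[
O^h=\int\alpha_t(O_1)\,\omega_h(dt)\quad(h=0,1),\qquad O'(s)=-\frac1{2\pi}\int_\R\Psi(s+it)\,D\alpha_t(O_1)\,dt .
\]
These matrices are linear in $O_1$ and do not depend on the second loop. By (\ref{kernel}),
\begin{equation}\label{movebound}
\|O^0\|_*+\|O^1\|_*\le\tfrac52\|O_1\|_*,\qquad\int_0^b\|O'(s)\|\,ds\le C_0\eta\|O_1\|_* .
\end{equation}
For $k\ge2$ the map $\mathcal M$ replaces our marks by
\[
PO^0\otimes O_2\otimes\dots\otimes O_k+P\otimes O^1O_2\otimes O_3\otimes\dots\otimes O_k
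\]
at times $0,s_2,\dots,s_k$. For $k=1$ it replaces them by $PO^0+O^1P$. The map $\mathcal N$ replaces the mark $O_1$ at time $s_1$ by the marks $O'(s)\,ds$ at times $s\in\,]0,b[$. Both are extended linearly to tensors and integrated over $s_1$. The identity in (\ref{MN}) follows from (\ref{move}) by linearity and Fubini's theorem; for $k=1$ one also uses cyclicity of the trace. The bounds follow from (\ref{movebound}), since $\|O_2\|_*\le2\|O_2\|$ and $\|O^1O_2\|_*\le2\|O^1\|_*\|O_2\|$.

\emph{Step 4: summation.} The element $V_k=1\otimes F_k$ has norm at most $2\|F_k\|_1$ in $\cV_k$. Put
\[
K_0=\sum_{k\ge0}\mathcal M^kV_k,\qquad E_0=\sum_{k\ge1}\sum_{i=0}^{k-1}S\mathcal N\mathcal M^iV_k .
\]
Then $\|K_0\|\le\sum_k2\cdot5^k\|F_k\|_1\le2\|F\|$ and
\[
\|E_0\|\le\sum_{k\geq1}\sum_{i=0}^{k-1}10^{k-i+1}\,C_0\eta\,5^i\cdot2\|F_k\|_1\le40\,C_0\eta\|F\| .
\]
Let $G\in\cP(\Lambda\setminus\widehat X)$. As $F$ is rotation invariant, $\langle FG\rangle_A=\sum_k\{V_k,\tau_\theta G\}$ for every $\theta$. We apply (\ref{MN}) $k$ times to the $k$-th term and then use (\ref{unpin}). This gives
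\[
\langle FG\rangle_A=\langle(\av{K_0}+E_0)G\rangle_A .
\]
Replacing $G$ by $G^\dagger$ and conjugating, we get the same identity with $K_0^*$ and $E_0^\dagger$. Thus $K=\frac12(K_0+K_0^*)$ and $E=\frac12(E_0+E_0^\dagger)$ have the required properties.
\end{proof}

\section{Cluster Sums}\label{seccl}

\subsection{Subtracting null potentials}

An element that is null on $X$ cannot simply be dropped from the exponent of $\langle e^W\rangle_A$, because other terms of $W$ also have marks in $X$. We show that the necessary correction is of second order, uniformly in $\Lambda$.

\begin{lemma}\label{flow}
Let $\ell\ge1$, $v=\ell^\nu$ and $0<\varepsilon\le1/(10v)$. Let $W,N$ be potentials with $\|W\|_{\ell,3}\le\varepsilon$ and $\|N\|_{\ell,3}\le\varepsilon$. Assume that each $N_X$ is null on $X$, and that $N_X=0$ for $|X|>v$. Then there is a potential $W'$ with
\[
\langle e^{W'}\rangle_A=\langle e^W\rangle_A,\qquad\|W'-(W-N)\|_{\ell,1}\le18\,v\,\varepsilon^2 .
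\]
\end{lemma}

\begin{proof}
Write $w=w_\ell$. For a potential $V$ define the potential $Q(V)$ by
\[
Q(V)_Z=\sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{\substack{X\cup Y_1\cup\dots\cup Y_k=Z\\Y_i\cap X\ne\emptyset\text{ for all }i}}N_XV_{Y_1}\cdots V_{Y_k}.
\]
Since $\Lambda$ is finite, $Q$ is bounded and Lipschitz on bounded subsets of the real Banach space of potentials. So the solution of
\[
\frac{dV}{dt}=-N-Q(V),\qquad V(0)=W,
\]
exists as long as it stays bounded. By the definition of $Q$,
\[
\frac d{dt}\sum_ZV_Z=-\sum_XN_X\exp\Bigl(-\sum_{Y\cap X\ne\emptyset}V_Y\Bigr).
\]
As $\cP$ is commutative and $N_X$ is null on $X$, it follows that
\[
\frac d{dt}\langle e^V\rangle_A=-\sum_X\Bigl\langle N_X\exp\Bigl(\sum_{Y\cap X=\emptyset}V_Y\Bigr)\Bigr\rangle_A=0 .
\]
We shall take $W'=V(1)$.

Let $0<\lambda\le3$ and suppose that $r:=\|V\|_{\ell,\lambda}\le1/v$. Put $g_x=\sum_{Y\ni x}w(Y)e^{\lambda w(Y)}\|V_Y\|$. We claim that
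\begin{equation}\label{Q}
\sum_{Z\ni x}e^{\lambda w(Z)}\|Q(V)_Z\|\le3v\varepsilon\,(r+g_x).
\end{equation}
Indeed $w(Z)\le w(X)+\sum_iw(Y_i)$, and for $|X|\le v$ the weighted sum over one set $Y_i$ meeting $X$ is at most $vr$. So the terms with $x\in X$ contribute at most $\varepsilon(e^{vr}-1)\le3v\varepsilon r$. In the other terms $x$ lies in some $Y_i=Y$, with $k$ choices for $i$. The weighted sum over the sets $X$ meeting $Y$ is at most $|Y|\varepsilon\le v\varepsilon\,w(Y)$. These terms therefore contribute at most $v\varepsilon g_xe^{vr}\le3v\varepsilon g_x$. This proves (\ref{Q}).

Now take $\lambda=3-t$ for $0\le t\le1$, and let $f_x(t)=\sum_{Y\ni x}e^{(3-t)w(Y)}\|V_Y(t)\|$. These functions are locally Lipschitz. As long as $\max_xf_x\le3\varepsilon$, we have almost everywhere
\[
f_x'\le-g_x+\varepsilon+3v\varepsilon(3\varepsilon+g_x)\le\tfrac{19}{10}\,\varepsilon .
\]
Since $f_x(0)\le\varepsilon$, the value $3\varepsilon$ is not reached. Hence $V$ exists on $[0,1]$ and $\|V(t)\|_{\ell,2}\le3\varepsilon$. Finally, (\ref{Q}) with $\lambda=1$ and the inequality $we^w\le e^{2w}$ give $\|Q(V(t))\|_{\ell,1}\le18v\varepsilon^2$. Integration over $t$ completes the proof.
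\end{proof}

\subsection{Passing to the next scale}

\begin{lemma}\label{step}
There is an absolute constant $c\in\,]0,1]$ with the following property. Let $A$ be of type $(\ell,J)$ and let $\|W\|_{\ell,1}\le\delta$, where $0<\delta\le1/e$. Put
\[
L=\log(1/\delta),\qquad\ell'=20JL\ell,\qquad v=(\ell')^\nu,
\]
and assume $v^4\sqrt\delta\le c$. Then there are an interaction $K$, whose terms have diameter at most $\ell'$, and a potential $W^+$ such that
\[
\langle e^W\rangle_A=\langle e^{W^+}\rangle_{A+K},\qquad|K|\le\sqrt\delta,\qquad\|W^+\|_{\ell',1}\le\delta^{3/2}.
\]
\end{lemma}

\begin{proof}
The letter $C$ denotes absolute constants. Call $X$ small if $\diam X\le2L\ell$, and large otherwise. For large $X$ we have $w_\ell(X)>2L$, hence $3w_{\ell'}(X)\le\frac3{20}w_\ell(X)\le w_\ell(X)-L$. So the part $W^{\rm large}$ of $W$ indexed by large sets satisfies
\[
\|W^{\rm large}\|_{\ell',3}\le\delta^2 .
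\]

For small $X$ we apply Lemma~\ref{reduce} to $W_X$ with $m=\lceil6JL\rceil$, and obtain $K^X$ and $E^X$. Since $m+1\le8JL$, we have $\diam\widehat X\le18JL\ell\le\ell'-1$. Therefore $|\widehat X|\le v$ and $w_{\ell'}(\widehat X)\le2$. Furthermore $\eta\le2Jv^2\delta\le2v^3\delta$, so
\[
\|K^X\|\le2\|W_X\|,\qquad\|E^X\|\le Cv^3\delta\,\|W_X\| .
\]
At most $v$ sites lie within distance $(m+1)\ell$ of a given site $x$. Hence
\[
\sum_{X\text{ small},\ \widehat X\ni x}\|W_X\|\le v\delta .
\]
Let $\widehat W_Z$, $K_Z$ and $E_Z$ be the sums of $W_X$, $K^X$ and $E^X$ over all small $X$ with $\widehat X=Z$, and let $\av K$ be the potential $(\av{K_Z})$. The preceding bounds give
\[
\|\widehat W\|_{\ell',3}+\|\av K\|_{\ell',3}\le Cv\delta,\qquad\|E\|_{\ell',3}\le Cv^4\delta^2\le Cv\delta,\qquad|K|\le2v^2\delta .
\]
The potential $W^{\rm large}+\widehat W$ has the same sum as $W$, and each term $N_Z$ of $N=\widehat W-\av K-E$ is null on $Z$. If $c$ is small, Lemma~\ref{flow} applies to these two potentials at scale $\ell'$, with $\varepsilon=Cv\delta$. It yields $W'$ with $\langle e^{W'}\rangle_A=\langle e^W\rangle_A$ and
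\[
\|W'-W^{\rm large}-\av K-E\|_{\ell',1}\le Cv^3\delta^2 .
\]
Put $W^+=W'-\av K$. Then $\|W^+\|_{\ell',1}\le Cv^4\delta^2$, and the asserted identity is (\ref{dyson}). For small $c$ we have $Cv^4\delta^2\le\delta^{3/2}$ and $2v^2\delta\le\sqrt\delta$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{NF}]
We may assume $\delta>0$, and we take $c_\nu\le1/16$. Put
\[
\delta_k=\delta^{(3/2)^k},\qquad L_k=\log(1/\delta_k),\qquad\ell_0=R,\qquad\ell_{k+1}=40JL_k\ell_k .
\]
We want to apply Lemma~\ref{step} with $(\ell_k,2J,\delta_k)$ in place of $(\ell,J,\delta)$. This requires $p_k:=\ell_{k+1}^{4\nu}\sqrt{\delta_k}\le c$. We have
\[
p_0=(40RJL_0)^{4\nu}\delta^{1/2},\qquad\frac{p_{k+1}}{p_k}=(60JL_k)^{4\nu}\delta_k^{1/4}.
\]
The function $L^{4\nu}e^{-L/8}$ is bounded for $L\ge0$. So both expressions are at most a constant depending on $\nu$ times $(RJ)^{4\nu}\delta^{1/8}\le c_\nu^{1/8}$. We choose $c_\nu$ so that both are at most $c$. Then $p_k\le c$ for all $k$. Note also that $\sum_k\sqrt{\delta_k}\le2\sqrt\delta\le1\leq J$.

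Starting from $A^{(0)}=A$ and $W^{(0)}=W$, Lemma~\ref{step} now produces interactions $A^{(k)}$ of type $(\ell_k,2J)$ and potentials $W^{(k)}$ with
\[
|A^{(k+1)}-A^{(k)}|\le\sqrt{\delta_k},\qquad\|W^{(k)}\|_{\ell_k,1}\le\delta_k,\qquad\langle e^{W^{(k)}}\rangle_{A^{(k)}}=\langle e^W\rangle_A .
\]
The $A^{(k)}$ converge to an interaction $A+K$ with $|K|\le2\sqrt\delta$. Since $\|\sum_XW^{(k)}_X\|\le|\Lambda|\delta_k$,
\[
\bigl|\langle e^W\rangle_A-\tr\exp A^{(k)}\bigr|\le d\,e^{\|A^{(k)}\|}\bigl(e^{|\Lambda|\delta_k}-1\bigr)\longrightarrow0 .
\]
This proves the theorem. The numbers $d$ and $|\Lambda|$ enter only in this last limit, in which they are fixed.
\end{proof}

\section{Proof of Theorems \ref{TH1}, \ref{TH2} and \ref{TH3}}\label{secpf}

We choose $C_\nu$ such that $\rho\,\delta_*=20\pi\exp(2^\nu+1)$. In particular $\rho\ge\rho\delta_*\ge150$.

\begin{proof}[Proof of Theorem~\ref{TH1}]
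The matrix $A'$ in (\ref{density}) differs from $A$ by one-site terms. Hence it is an interaction of type $(R,J)$ for every $y\in\R^n$. The bracket in (\ref{density}) is $\langle e^W\rangle_{A'}$, where the only non-zero terms of $W$ are
\[
W_{\{x\}}=-\frac1{2\sigma^2}\sum_{j:\,x_j=x}\av{B_j}^{\,2}.
\]
We have $\|W\|_{R,1}\le50e/\sigma^2\le\delta_*$. By Theorem~\ref{NF}, $\psi(y)>0$.
\end{proof}

\begin{lemma}\label{product}
Let $B_j$ be as in Theorem~\ref{TH2}. Let $f_1,\dots,f_n$ be holomorphic with positive real part on the disc $|\zeta|<\rho$, and real for real $\zeta$. Then
\[
\Bigl\langle\prod_jf_j(\av{B_j})\Bigr\rangle_A>0 .
\]
\end{lemma}

\begin{proof}
We may assume $f_j(0)=1$. The function $h_j=\log f_j$ vanishes at $0$ and has real Taylor coefficients. Since $|\operatorname{Im}h_j|<\pi/2$, the $k$-th coefficient has modulus at most $\pi\rho^{-k}$. Thus $h_j(\av{B_j})\in\cP(X_j)$ is symmetric and
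\[
\|h_j(\av{B_j})\|\le\pi\sum_{k\ge1}\Bigl(\frac{10\|B_j\|}\rho\Bigr)^k\le\frac{20\pi}\rho\|B_j\| .
\]
Put $W_X=\sum_{j:\,X_j=X}h_j(\av{B_j})$. As $w_R(X_j)\le2^\nu+1$, we have $\|W\|_{R,1}\le\delta_*$, and Theorem~\ref{NF} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
We use three families of functions, each of which satisfies the hypotheses of Lemma~\ref{product}:
\begin{align*}
f_\xi(\zeta)&=\frac12\Bigl(\frac{\xi+\zeta}{\xi-\zeta}+\frac{\bar\xi+\zeta}{\bar\xi-\zeta}\Bigr),&&|\xi|=\rho,\\
f_s(\zeta)&=\frac12\Bigl(1+\frac{s\zeta}\rho\Bigr),&&s=\pm1,\\
f_y(\zeta)&=\Bigl(2\rho\cosh\frac{\pi(y-\zeta)}{2\rho}\Bigr)^{-1},&&y\in\R .
\end{align*}
With $d\xi$ the normalized arc length, they satisfy
\begin{gather*}
\int e^{-z\xi}f_\xi(\zeta)\,d\xi=e^{-z\zeta},\qquad\sum_sf_s(\zeta)=1,\qquad\sum_s\rho s\,f_s(\zeta)=\zeta,\\
\int_\R e^{-zy}f_y(\zeta)\,dy=\frac{e^{-z\zeta}}{\cos(\rho z)}\qquad\text{for }|\operatorname{Re}z|<\frac\pi{2\rho}.
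\end{gather*}
The integrals converge absolutely and uniformly for $|\zeta|\le\rho/2$, and $\|\av{B_j}\|\le10<\rho/2$. So we may substitute $\av{B_j}$ for $\zeta$, multiply over $j$ and apply $\langle\cdot\rangle_A$. For the first family this gives
\[
\phi(z)=\int e^{-z\cdot\xi}\Bigl\langle\prod_jf_{\xi_j}(\av{B_j})\Bigr\rangle_A\,d\xi_1\cdots d\xi_n .
\]
The density is positive by Lemma~\ref{product}, which proves (1); differentiation at $0$ gives (\ref{vN}). In the same way the probabilities $\langle\prod_jf_{s_j}(\av{B_j})\rangle_A/\phi(0)$ give (2), and the density $\langle\prod_jf_{y_j}(\av{B_j})\rangle_A$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
Let $q_1(s),\dots,q_n(s)$ be independent, continuous, centered Gaussian processes on $\R/\Z$ with covariance
\[
\E\,q_j(s)q_j(t)=\sum_{r\in\Z}\frac{e^{2\pi ir(s-t)}}{\kappa+4\pi^2r^2M}.
\]
For a function $q$ on the circle let $qB_j\in\cP_1$ denote $s\mapsto q(s)B_j$. The Feynman-Kac formula for harmonic oscillators with a matrix-valued potential reads, in our notation,
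\[
\tr\exp(\mathbf A-z\cdot q)=Z_0\;\E\Bigl(e^{-z\cdot y}\Bigl\langle\exp\Bigl(g\sum_jq_jB_j\Bigr)\Bigr\rangle_A\Bigr),\qquad y_j=\int_0^1q_j(s)\,ds,
\]
where $Z_0>0$ is the partition function of the free oscillators. The Gaussian vector $y$ has a strictly positive density. It is independent of the processes $\chi_j=q_j-y_j$, whose variance is at most $\sum_{r\ne0}(4\pi^2r^2M)^{-1}=1/(12M)$. By (\ref{dyson}) and Wick's formula in the commutative algebra $\cP$, the conditional expectation of the bracket given $y$ is
\[
\langle e^W\rangle_{A+g\,y\cdot B},\qquad W_{\{x\}}=\frac{g^2}2\sum_{j:\,x_j=x}\E\bigl((\chi_jB_j)^2\bigr).
\]
The law of $\chi_j$ is invariant under rotations and reflections, so $W_{\{x\}}$ is symmetric. Moreover $\|W\|_{R,1}\le50e\,g^2/(12M)\le\delta_*$. By Theorem~\ref{NF} the conditional expectation is positive for every $y$.
\end{proof}

\section{Appendix 1: the Lieb-Robinson bound}

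We prove (\ref{LRb}) by the usual argument \cite{LR,NOS}, in order to make clear that the one-site terms and the dimension $d$ do not enter.

On $\fA_Y$ we have $D=\sum_Z[A_Z,\cdot\,]$, where $Z$ runs over the sets of diameter at most $\ell$ that meet both $Y$ and its complement. For these sets $\sum_Z\|A_Z\|\le J|Y|$ and $\dist(Z,X)>(m-1)\ell$. Fix such a $Z$ and $P\in\fA_Z$ with $\|P\|\le1$. For $S\subset\Lambda$ put
\[
C_S(t)=\sup\{\|[\alpha_t(O),P]\|:O\in\fA_S,\ \|O\|\le1\}\le2 .
\]
It suffices to show $C_X(t)\le2|X|e^{t-m/(6J)}$ for $t\ge0$; negative times are treated alike.

Let $V$ be the sum of those terms $A_T$ of $A^Y$ for which $T$ meets both $S$ and its complement. The evolution $\alpha'_t$ generated by $A^Y-V$ preserves $\fA_S$. We have $\alpha_t(O)=u_t\alpha_t'(O)u_t^*$, where the unitary $u_t=e^{itA^Y}e^{-it(A^Y-V)}$ has derivative $i\alpha_t(V)u_t$. Hence $\|u_t^*Pu_t-P\|\le\int_0^t\|[\alpha_s(V),P]\|\,ds$, and
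\[
C_S(t)\le C_S(0)+2\sum_{T\cap S\ne\emptyset,\ |T|\ge2}\|A_T\|\int_0^tC_T(s)\,ds .
\]
We iterate this $m$ times, starting from $S=X$. A set $T$ reached after at most $m-1$ steps does not meet $Z$, so $C_T(0)=0$. By induction on $k$, the sum of $\|A_{T_1}\|\cdots\|A_{T_k}\|$ over all chains of length $k$ starting from a set $S$ is at most $|S|J^k$. Therefore
\[
C_X(t)\le2|X|\frac{(2Jt)^m}{m!}\le2|X|e^{6Jt-m}.
\]
Since also $C_X(t)\le2$, and $\min(1,e^{6Jt-m})\le e^{t-m/(6J)}$, the bound follows.

\section{Appendix 2: two counter-examples}

\subsection*{The triangle} We first show that Theorem~\ref{TH1} fails for $\sigma=0$, even on one site and for commuting $B_j$. We use the case $a_{12}a_{13}a_{23}<0$ studied in \cite{DST}. Let
\[
A=\begin{pmatrix}0&-1&-1\\-1&0&-1\\-1&-1&0\end{pmatrix},
\]
and let $B_1,B_2,B_3$ be the coordinate projections. By the loop expansion of \cite{DST}, $\phi^{A,B}$ is the Laplace transform of the signed distribution of the three occupation times, which lives on the $2$-simplex. The mass of a closed face is the trace of the exponential of the corresponding principal submatrix of $A$. By inclusion and exclusion, the interior has mass
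\[
(e^{-2}+2e)-6\cosh1+3<-0.68 .
\]

\subsection*{The frustrated ring} We now show that, for $\nu=1$ and $R=2$, Theorem~\ref{TH1} cannot hold with $\sigma^2=o(\sqrt J)$ along any sequence $J\to\infty$. Suppose that it does, and choose even integers $m\to\infty$ with $\sigma^2=o(m)$ and $m=o(\sqrt J)$.

Let $e_0,\dots,e_{2m-1}$ be the standard basis of $\C^{2m}$, extended by $e_{k+2m}=-e_k$. For $0\le j<m$ put
\[
T_j=\sum_{k\in\{j,\,j+m\}}(e_{k+1}e_k^*+e_ke_{k+1}^*),\qquad
B_je_k=\begin{cases}e_k&\text{if }k-j\in\{1,\dots,m\}\bmod2m,\\-e_k&\text{otherwise.}\end{cases}
\]
Here $k$ is the position of a domain wall on a ring of $m$ spins $B_j$. For $X\subset\Z/m\Z$ let $\fA_X$ be generated by the identity, the $B_j$ with $j\in X$ and the $T_j$ with $\{j,j+1\}\subset X$. Algebras of disjoint sets commute. Arranging the sites on a line in the order $0,m-1,1,m-2,\dots$, we obtain a lattice system in $\Z$ in which $A=\frac J4\sum_jT_j$ is of type $(2,J)$.

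The eigenvectors of $A$ are the plane waves with momenta $p=\pm(2r+1)\pi/(2m)$, $0\le r<m$, and the eigenvalues are $\frac J2\cos p$. The largest eigenvalue $a$ is double, and the others lie at least $Jr^2/m^2$ below it. Consider
\[
B'=\frac1m\sum_jB_j,\qquad B''=\frac1m\Bigl(\sum_{j\ge m/2}B_j-\sum_{j<m/2}B_j\Bigr).
\]
These are diagonal matrices of norm at most $1$ and trace $0$, and $B''$ is $B'$ shifted by a quarter period. Their compressions to the top eigenspace therefore have zero diagonal, and their off-diagonal entries differ by a factor $\pm i$. The modulus of these entries is $(m\sin\frac\pi{2m})^{-2}$, which tends to $\gamma=4/\pi^2$.

Restrict (\ref{defmu}) to those $z$ for which $z\cdot B=u_1B'+u_2B''$. By our assumption
\[
\exp\Bigl(\frac{\sigma^2}{2m}(u_1^2+u_2^2)\Bigr)\tr\exp(A-a-u_1B'-u_2B'')
\]
is the Laplace transform of a positive measure on $\R^2$. Since $J/m^2\to\infty$, the two largest eigenvalues of the exponent tend to $\pm\gamma|u|$ for real $u$, and by Weyl's inequality the contribution of the others tends to $0$. So these functions converge to $F(u)=2\cosh(\gamma|u|)$, and by Vitali's theorem their derivatives converge as well. Laplace transforms of positive measures satisfy the Cauchy-Schwarz inequality $F(0)\,\Delta^2F(0)\ge(\Delta F(0))^2$, where $\Delta$ is the Laplacian. But for our $F$ the left side is $\frac{32}3\gamma^4$ and the right side is $16\gamma^4$, a contradiction.

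\end{document}
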